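\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

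\title{Prequantum circle bundles from implicit representations\\ of codimension-2 submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern and Ishida prequantized the Marsden--Weinstein form on null-homologous codimension-2 submanifolds of a closed manifold $M$ by a bundle of complex functions with structure group $\SS^1\times H^1(M;\ZZ)$. We obtain explicit prequantum circle bundles for every closed oriented $M$ and every homology class, compute their holonomy along all loops, and find the smallest possible structure group. We show that the connectedness conjecture of Chern and Ishida holds on $M$ if and only if $\dim M=2$ or $H^1(M;\ZZ)=0$. We also decide when the Marsden--Weinstein form is exact for surfaces, for hyperbolic 3-manifolds, and for all links in $\SS^3$. Among knots in $\SS^3$, it fails to be exact precisely for the torus knots.
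\end{abstract}

\tableofcontents

\section{Introduction}

Point vortices, vortex filaments and vortex membranes are oriented codimension-2 submanifolds of a manifold $M$ with a volume form $\mu$. Each connected component $\cO$ of the space of such submanifolds carries the \emph{Marsden--Weinstein} (MW) symplectic form $\omega$ \cite{MW,HV}. If $M$ is connected and noncompact, then $\mu$ is exact, and so is $\omega$ \cite[Theorem 2.4]{CI}. For closed $M$ one looks for the following substitute for a potential.

\begin{definition}
A \emph{prequantum circle bundle} over $(\cO,\omega)$ is a principal $\SS^1$-bundle with a connection of curvature $\omega$. Following \cite{CI}, a \emph{generalized prequantum bundle} may instead have structure group $\SS^1\times H$, with $H$ discrete and Abelian. We identify the Lie algebra with $\RR$ through $c\mapsto e^{2\pi\ii c}$.
\end{definition}

When the volume of $M$ is an integer, prequantum circle bundles exist. They were built from local data by Brylinski \cite{Bry} in dimension 3 and by Haller and Vizman \cite{HV} in general. Diez, Janssens, Neeb and Vizman \cite{DJNV} attached an isomorphism class of such bundles to each differential character of $M$ with curvature $\mu$.

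Chern and Ishida \cite{CI} gave a construction with a concrete total space. They write a null-homologous submanifold as the zero set of a complex function. Two functions are identified if one can be deformed into the other, with fixed zero set, so that the phase hypersurfaces sweep no net volume. Their main theorem \cite[Theorem 1.3]{CI} says that the resulting \emph{volume bundle} is a generalized prequantum bundle with group $\SS^1\times H^1(M;\ZZ)$. It is a circle bundle only when $H^1(M;\ZZ)=0$. More recently, Khesin and Modin \cite{KhM} used complex functions with regular zeros to study the prequantization of coadjoint orbits of $\operatorname{Diff}(M)\ltimes C^\infty(M;\SS^1)$, and compared this with the MW form.

Several questions remain. Do implicit representations give circle bundles for all $M$ and all $\cO$? How much of the group $H^1(M;\ZZ)$ is needed? It is conjectured in \cite[Conjecture 3.17]{CI} that the space of functions representing elements of $\cO$ is connected, which would mean that all of it is needed. Finally, when is $\omega$ exact? This is left open in \cite[Remark 2.5]{CI}, where exactness is considered unlikely for a general closed $M$.

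\subsection{Main Results}

Let $M$ be closed, connected and oriented, of dimension $m\ge2$, with $\int_M\mu=1$. We replace functions by sections of a line bundle, and write $\cF_\cO$ for the space of sections representing elements of $\cO$. A loop $\ell$ in $\cO$ sweeps out an $(m-1)$-cycle $z_\ell$ in $M$. The Poincar\'e duals of these cycles form a subgroup $H_\cO\subset H^1(M;\ZZ)$, the \emph{sweep group}.

\begin{theorem}[Theorems \ref{th:volume}, \ref{th:circle} and \ref{th:sharp}]\label{th:A}
Let $\cO$ be any component, null-homologous or not.
\begin{enumerate}
\item The volume bundle $\cP=\cF_\cO/\!\sim$ is a generalized prequantum bundle with group $G\cong\SS^1\times H^1(M;\ZZ)$.
\item Each differential character $h$ with curvature $\mu$ determines an explicit quotient $\cP_h$ of $\cP$ which is a prequantum circle bundle. Its holonomy along any loop $\ell$ is $h(z_\ell)^{-1}$.
\item The holonomy group of $\cP$ is isomorphic to $\SS^1\times H_\cO$. The components of $\cF_\cO$ correspond to the elements of $H^1(M;\ZZ)/H_\cO$, and the isomorphism classes of the bundles $\cP_h$ form a torsor over $\Hom(H_\cO,\SS^1)$.
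\end{enumerate}
\end{theorem}

For null-homologous $\cO$, the first statement is the theorem of \cite{CI}. The second realizes every class of \cite{DJNV} by implicit representations, and the third tells which of those classes coincide on $\cO$. The next result settles the conjecture.

\begin{theorem}[Theorem \ref{th:rigid} and Corollary \ref{cor:conj}]\label{th:B}
If $m\ge3$, then $M$ has infinitely many null-homologous components $\cO$ for which $H_\cO=0$ and $\omega$ is exact. The space $\cF_\cO$ is connected for all null-homologous $\cO$ if and only if $m=2$ or $H^1(M;\ZZ)=0$.
\end{theorem}

Thus exactness occurs on every closed manifold of dimension at least 3. In the following cases we decide it for every component.

\begin{theorem}[Propositions \ref{pr:surface} and \ref{pr:hyp}, Theorem \ref{th:links}]\label{th:C}
\leavevmode
\begin{enumerate}
\item For $m=2$, the form $\omega$ is exact if and only if $M$ is a sphere and the configurations consist of at least three points, or of two points of equal sign.
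\item On a closed hyperbolic 3-manifold, $\omega$ is exact and $H_\cO=0$ for every $\cO$.
\item For $M=\SS^3$, the form $\omega$ is not exact if and only if $\cO$ contains a link that is invariant under a linear circle action and has nonzero linking number with the orbits in its complement. For knots, this means a torus knot, the unknot included.
\end{enumerate}
\end{theorem}

We do not determine $H_\cO$ or the periods of $\omega$ for an arbitrary pair $(M,\cO)$.

The 1-form $\Theta$ and the equivalence relation used below are due to Chern and Ishida. We prove all that we need about them, since we work with nontrivial line bundles. The use of torus decompositions to study spaces of knots and links goes back to Hatcher and was developed in \cite{Bud,HK}. Our proof uses the decomposition but not the homotopy types computed there.

\section{Preliminary}

We keep the assumptions on $(M,\mu)$ made above. Let $\cO$ be a component of the Fr\'echet manifold of nonempty closed oriented codimension-2 submanifolds of $M$. Smoothness is understood as in \cite{KM}, so it can be tested on finite-dimensional families.

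\subsection{Periods of the Marsden--Weinstein Form}

The MW form is $\omega_\gamma(u,v)=\int_\gamma\iota_v\iota_u\mu$. A \emph{family} is a smooth map $b\mapsto\gamma_b$ from an oriented manifold $B$ to $\cO$. Its total space is
\[
E=\{(b,x)\in B\times M\mid x\in\gamma_b\},
\]
oriented with the base directions first. Forms on $M$ are pulled back to $B\times M$ without change of notation. If $B$ is a compact surface, then
\begin{equation}\label{eq:period}
\int_B\omega=\int_E\mu .
\end{equation}
For closed $B$ this is the degree of $E\to M$. Hence the periods of $\omega$ form a group $d_\cO\ZZ$, with an integer $d_\cO\ge0$. The period $d_\cO$ is attained by a closed connected surface of positive genus through any given point of $\cO$. The de Rham theorem holds on $\cO$ \cite[16.10, 34.7, 44.1]{KM}, so $\omega$ is exact if and only if $d_\cO=0$.

\subsection{Swept Cycles and Differential Characters}

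\begin{definition}
The \emph{swept cycle} $z_\ell$ of a loop $\ell$ in $\cO$ is the $(m-1)$-cycle $E\to M$ given by its total space. The class $\sw(\ell)\in H^1(M;\ZZ)$ is defined by $\int_M\sw(\ell)\wedge\alpha=\int_{z_\ell}\alpha$ for closed $(m-1)$-forms $\alpha$. The \emph{sweep group} $H_\cO$ is the image of the homomorphism $\sw\colon\pi_1(\cO)\to H^1(M;\ZZ)$.
\end{definition}

A \emph{differential character with curvature $\mu$} \cite{CS} is a homomorphism $h$ from smooth integral $(m-1)$-cycles to $\SS^1$ such that $h(\partial V)=\exp(2\pi\ii\int_V\mu)$ for all $m$-chains $V$. To describe these characters, fix a closed ball $U\subset M$ and an $m$-form $\mu_0$ of integral 1 supported in its interior.

\begin{lemma}\label{lem:char}
For each $\nu\in\Omega^{m-1}(M)$ with $d\nu=\mu-\mu_0$ there is a unique character $h_\nu$ with $h_\nu(z)=\exp(2\pi\ii\int_z\nu)$ for all cycles $z$ in $M\setminus U$. Every character with curvature $\mu$ is of this form, and $h_\nu=h_{\nu'}$ if and only if $\nu-\nu'$ has integral periods.
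\end{lemma}

\begin{proof}
Every cycle can be written as $z'+\partial V$ with $z'$ in $M\setminus U$. Its value must be $\exp 2\pi\ii(\int_{z'}\nu+\int_V\mu)$. This is well defined because $\int_V\mu_0\in\ZZ$ whenever $\partial V$ lies in $M\setminus U$. Two characters differ by a homomorphism $H_{m-1}(M;\ZZ)\to\SS^1$. As $H_{m-1}(M;\ZZ)\cong H^1(M;\ZZ)$ is free, each such homomorphism is $\exp(2\pi\ii\int\alpha)$ for a closed form $\alpha$, unique up to forms with integral periods.
\end{proof}

\section{Implicit Representations by Sections}

\subsection{Implicit Representations}

A closed cooriented codimension-2 submanifold of a closed manifold is the transverse zero set of a section of any complex line bundle whose Chern class is dual to it. Indeed, the tautological section of the normal bundle on a tubular neighborhood extends to a section of a line bundle with this Chern class, and line bundles are classified by their Chern classes.

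Fix a Hermitian line bundle $L\to M$ whose Chern class is dual to the elements of $\cO$, and a unitary connection $\nabla$ on it.

\begin{definition}
The space $\cF_\cO$ consists of the smooth sections $\psi$ of $L$ that are transverse to the zero section and whose zero set $\Pi\psi$, cooriented by $\psi$, belongs to $\cO$.
\end{definition}

This is an open subset of the space of sections, and $\Pi\colon\cF_\cO\to\cO$ is smooth and onto. For null-homologous $\cO$ (called exact in \cite{CI}) we take $L=M\times\CC$ and recover the space of \cite{CI}.

Paths in $\cO$ lift to $\cF_\cO$ with any initial point: extend the path to an isotopy of $M$, and carry the section along by parallel transport. In the same way $\Pi$ has smooth local sections. The submanifolds near $\gamma$ are graphs in a tubular neighborhood, and one carries a section along normal segments, using a cutoff function.

We shall use the real oriented blow-up along a zero set, which replaces the zero set by its circle bundle of normal directions. If $r$ is the distance to $\Pi\psi$, then $\psi/r$ extends smoothly and without zeros to the blow-up. Hence so does the ratio $\psi_1/\psi_0$ of two sections in one fiber of $\Pi$. The same holds for families.

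\subsection{Geometry of the Fibers}

The ratio $\psi_1/\psi_0$ need not extend continuously to $M$ itself. The next lemma gives a smooth replacement.

\begin{lemma}\label{lem:compare}
Let $\psi_0,\psi_1\in\Pi^{-1}\gamma$. There is $\tau\in C^\infty(M;\CC^\times)$ such that $\Re(\psi_1/\tau\psi_0)>0$ on $M\setminus\gamma$ and the segment from $\tau\psi_0$ to $\psi_1$ lies in $\Pi^{-1}\gamma$. For two smooth families with the same zero sets, $\tau$ can locally be chosen smooth in the parameter.
\end{lemma}

\begin{proof}
Along $\gamma$ we have $d\psi_1=A\circ d\psi_0$, where $A$ is a real-linear automorphism of $L|_\gamma$ preserving orientation. In a local unitary frame $Aw=aw+c\bar w$ with $|c|<|a|$. The complex-linear part $a$ is a global function $\gamma\to\CC^\times$; extend it to a neighborhood. There,
\[
\frac{\psi_1}{a\psi_0}=1+\frac ca\,\frac{\bar\psi_0}{\psi_0}+O(r),
\]
which has positive real part near $\gamma$. Take a cutoff $\rho$ supported where this holds and equal to 1 near $\gamma$, and put $\tau=\rho a+(1-\rho)\psi_1/\psi_0$. Then $\tau\psi_0/\psi_1$ has positive real part off $\gamma$, and $\tau$ has no zeros.

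It follows that $(1-s)\tau\psi_0+s\psi_1$ has no zeros off $\gamma$ for $0\le s\le1$. Its derivative along $\gamma$ is $d\psi_0$ followed by $w\mapsto aw+sc\bar w$, which preserves orientation. For families, apply the same construction on $B\times M$.
\end{proof}

\begin{definition}\label{def:equiv}
We write $\psi_0\sim\psi_1$ if the two sections lie in one fiber $\Pi^{-1}\gamma$ and $\psi_1=e^\varphi\psi_0$ for a smooth function $\varphi$ on $M\setminus\gamma$ with $\int_M\Im\varphi\,\mu=0$. We also put
\[
G=C^\infty(M;\CC^\times)\Big/\Big\{e^\varphi\ \Big|\ \varphi\in C^\infty(M;\CC),\ \int_M\Im\varphi\,\mu=0\Big\}.
\]
\end{definition}

The first integral converges because $\varphi$ extends to the blow-up. Constant phases and homotopy classes give an exact sequence
\begin{equation}\label{eq:G}
1\longrightarrow\SS^1\longrightarrow G\longrightarrow H^1(M;\ZZ)\longrightarrow0 .
\end{equation}
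We regard $G$ as a Lie group with identity component $\SS^1$. The sequence splits, since $G$ is Abelian and $H^1(M;\ZZ)$ is free.

\begin{proposition}\label{pr:torsor}
Multiplication defines a free and transitive action of $G$ on $\Pi^{-1}\gamma/\!\sim$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compare}, any two elements of the fiber satisfy $\psi_1=\tau e^\varphi\psi_0$, with $\varphi$ a principal logarithm. Thus $\psi_1\sim e^{\ii\theta}\tau\psi_0$ for $\theta=\int_M\Im\varphi\,\mu$, and the action is transitive.

If $\tau\psi\sim\psi$, then $\tau=e^\varphi$ on $M\setminus\gamma$ with $\int_M\Im\varphi\,\mu=0$. The set $M\setminus\gamma$ is connected, and its fundamental group maps onto that of $M$. Hence $\varphi$ extends to a logarithm of $\tau$ on $M$, and $\tau$ is trivial in $G$.
\end{proof}

\section{Prequantum Potential}

The formula of \cite{CI} involves only a ratio, so it makes sense for sections.

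\begin{definition}
For $\psi\in\cF_\cO$ and a section $\dot\psi$ of $L$, put
\[
\Theta_\psi(\dot\psi)=\frac1{2\pi}\int_M\Im\frac{\dot\psi}{\psi}\ \mu .
\]
\end{definition}

\begin{theorem}\label{th:potential}
$\Theta$ is a smooth 1-form on $\cF_\cO$, and $d\Theta=\Pi^*\omega$.
\end{theorem}

To prove this, view a family $\{\psi_b\}_{b\in B}$ as a section $\Psi$ over $B\times M$ with zero set $E$, and put
\[
\lambda=\frac1{2\pi}\Im\frac{\nabla\Psi}{\Psi}.
\]
This form extends smoothly to the blow-up $W$ of $B\times M$ along $E$, which is a bundle over $B$ with compact fibers. Its integral over each normal circle is 1. The form $d\lambda$ is a multiple of the curvature of $\nabla$, so it is pulled back from $M$.

The boundary of $W$ consists of the part over $\partial B$ and the normal circle bundle of $E$, on which the outward normal points towards $E$. For compact $B$ and a form $\alpha$ on $M$ of degree $m+\dim B-2$, Stokes' theorem therefore gives the Poincar\'e--Lelong type formula
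\begin{equation}\label{eq:stokes}
\int_Wd(\lambda\wedge\alpha)=\int_{\partial B\times M}\lambda\wedge\alpha-\int_E\alpha .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:potential}]
The pullback of $\Theta$ to $B$ is the fiber integral of $\lambda\wedge\mu$ over $W\to B$. Hence it is finite and smooth. Let $B$ be a disk and $\alpha=\mu$. The form $d(\lambda\wedge\mu)=d\lambda\wedge\mu$ is pulled back from $M$ and has degree $m+2$, so it vanishes. Now \eqref{eq:stokes} and \eqref{eq:period} give $\int_{\partial B}\Theta=\int_B\omega$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $\psi_b$ and $\psi'_b=\tau e^{\varphi_b}\psi_b$ be families with the same zero sets, where $\tau\in C^\infty(M;\CC^\times)$ is independent of $b$ and $\varphi$ is smooth off $E$. Then $F(b)=\frac1{2\pi}\int_M\Im\varphi_b\,\mu$ is smooth, and $\psi'^*\Theta-\psi^*\Theta=dF$.
\end{lemma}

\begin{proof}
The function $\varphi$ extends smoothly to $W$, so $F$ is smooth. Restrict to an interval in $B$ and apply Stokes' theorem to $(\Im\varphi)\mu$ on $W$. The normal circle bundle contributes nothing, since $\mu$ is pulled back to it from $E$, which now has dimension $m-1$.
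\end{proof}

We can now check that our equivalence relation is that of \cite{CI}.

\begin{proposition}\label{pr:same}
We have $\psi_0\sim\psi_1$ if and only if $\psi_0$ and $\psi_1$ are joined by a path in a fiber of $\Pi$ along which $\Theta$ vanishes.
\end{proposition}

\begin{proof}
A path in a fiber can be written as $\psi_t=e^{\varphi_t}\psi_0$ with $\varphi_0=0$. Then $\int\Theta=\frac1{2\pi}\int_M\Im\varphi_1\,\mu$, which gives one direction.

Conversely, let $\psi_1=e^\varphi\psi_0$ as in Definition \ref{def:equiv}. The function $\tau$ of Lemma \ref{lem:compare} has a logarithm on $M\setminus\gamma$, hence on $M$. So there is a path in the fiber from $\psi_0$ through $\tau\psi_0$ to $\psi_1$. For this path $\varphi_1-\varphi\in2\pi\ii\ZZ$, and so $\int\Theta\in\ZZ$. Multiplying $\psi_t$ by $\exp(-2\pi\ii\int_0^t\Theta)$ makes $\Theta$ vanish and keeps the endpoints.
\end{proof}

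\section{Prequantum Structure}

\subsection{Volume Bundle}

\begin{theorem}\label{th:volume}
The quotient $\cP=\cF_\cO/\!\sim$ is a smooth principal $G$-bundle over $\cO$. The form $\Theta$ descends to a connection on $\cP$ with curvature $\omega$.
\end{theorem}

\begin{proof}
Let $s,s'$ be local sections of $\Pi$. By Proposition \ref{pr:torsor}, $s'\sim g\,s$ for a unique $G$-valued function $g$. Restrict to a family over a small ball $B$. Lemma \ref{lem:compare} provides functions $\tau_b$, and $\tau_b/\tau_{b_0}$ has a logarithm that is smooth in $b$. Hence $s'=\tau_{b_0}e^{\varphi_b}s$ as in Lemma \ref{lem:change}, and $g=e^{2\pi\ii F}[\tau_{b_0}]$. Therefore $g$ is smooth and
\[
s'^*\Theta-s^*\Theta=\frac1{2\pi\ii}\,g^{-1}dg .
\]
These are the gluing rules for a principal bundle with connection. The curvature is $d(s^*\Theta)=\omega$ by Theorem \ref{th:potential}. The same comparison, applied to an arbitrary family $\psi_b$ and to $s(\Pi\psi_b)$, shows that $\cF_\cO\to\cP$ is smooth and pulls the connection back to $\Theta$.
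\end{proof}

\subsection{Circle Bundles and Their Holonomy}

Let $h=h_\nu$ be as in Lemma \ref{lem:char}. For $\tau\in C^\infty(M;\CC^\times)$ choose a continuous argument $\vartheta$ of $\tau$ on the ball $U$, and put
\begin{equation}\label{eq:chi}
\chi_h(\tau)=\exp\ii\left(\int_U\vartheta\,\mu_0-\int_M\Im\frac{d\tau}\tau\wedge\nu\right).
\end{equation}
This depends neither on the branch $\vartheta$ nor on the form $\nu$ representing $h$, and it is multiplicative in $\tau$. It is an explicit form of the Cheeger--Simons pairing of $\tau/|\tau|$ with $h$ \cite{CS}. Integration by parts gives $\chi_h(e^\varphi)=\exp(\ii\int_M\Im\varphi\,\mu)$. Hence $\chi_h$ is a homomorphism $G\to\SS^1$ that is the identity on $\SS^1$.

\begin{definition}
Put $\cP_h=\cP/\ker\chi_h$. Thus $\psi$ and $\psi'$ define the same point of $\cP_h$ if $\psi'\sim\tau\psi$ for some $\tau$ with $\chi_h(\tau)=1$.
\end{definition}

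The \emph{holonomy} of a loop $\ell$ in $\cO$ is the element $g(\ell)\in G$ that takes the initial point of a horizontal lift in $\cP$ to its final point.

\begin{theorem}\label{th:circle}
$\cP_h$ is a prequantum circle bundle over $(\cO,\omega)$. For every loop $\ell$, the class of $g(\ell)$ in $H^1(M;\ZZ)$ is $\sw(\ell)$, and the holonomy of $\cP_h$ is
\begin{equation}\label{eq:hol}
\chi_h(g(\ell))=h(z_\ell)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
The bundle $\cP_h$ is associated with $\cP$ through $\chi_h$, which is the identity on Lie algebras. This proves the first statement.

Suppose first that the submanifolds along $\ell$ avoid $U$. Lift $\ell$ to a path $\psi_t$, $0\le t\le1$. After appending the segment of Lemma \ref{lem:compare} we have $\psi_1=\tau\psi_0$. After multiplying by constant phases depending on $t$, we also have $\Theta(\dot\psi_t)=0$. Then $g(\ell)=[\tau]$.

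Apply \eqref{eq:stokes} with $B=[0,1]$ and $\alpha=\nu$. As $d\lambda\wedge\nu=0$, we have $d(\lambda\wedge\nu)=-\lambda\wedge\mu+\lambda\wedge\mu_0$. The first term has integral $-\int\Theta=0$. The second has integral $\frac1{2\pi}\int_U\vartheta\,\mu_0$, where $\vartheta=\int_0^1\Im(\dot\psi_t/\psi_t)\,dt$ is an argument of $\tau$ on $U$. Hence
\[
\frac1{2\pi}\int_U\vartheta\,\mu_0=\frac1{2\pi}\int_M\Im\frac{d\tau}\tau\wedge\nu-\int_{z_\ell}\nu .
\]
This is \eqref{eq:hol}. Adding an arbitrary closed form to $\nu$ in this identity shows that $\tau$ has class $\sw(\ell)$.

For a general loop, the swept set is compact and of measure zero, so it misses a ball. An isotopy of $M$ carries that ball onto $U$. Thus $\ell$ is freely homotopic to a loop avoiding $U$. Under a homotopy over an annulus $B$, both sides of \eqref{eq:hol} change by the factor $\exp(-2\pi\ii\int_B\omega)$. For the left side this is the curvature formula, and for the right side it is \eqref{eq:period}. The two classes in $H^1(M;\ZZ)$ do not change.
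\end{proof}

By \eqref{eq:hol}, the bundle $\cP_h$ represents the transgression of $h$ defined in \cite{DJNV}, up to the sign convention for holonomy.

\subsection{Interpretation and the Smallest Structure Group}

If $z_\ell=\partial V$, then Theorem \ref{th:circle} gives
\begin{equation}\label{eq:enclosed}
g(\ell)=\exp\Big(-2\pi\ii\int_V\mu\Big).
\end{equation}
So the geometric phase is the volume enclosed by the moving submanifold, whether or not $\ell$ bounds a disk in $\cO$. This property characterizes the bundles $\cP_h$.

\begin{theorem}\label{th:sharp}
Let $G_\cO\cong\SS^1\times H_\cO$ be the preimage of $H_\cO$ in $G$.
\begin{enumerate}
\item The holonomy group of $\cP$ is $G_\cO$. Each component of $\cP$ is a generalized prequantum bundle with group $G_\cO$, and the connection reduces to no smaller group.
\item The group $H^1(M;\ZZ)/H_\cO$ acts freely and transitively on the set of components of $\cF_\cO$.
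\item The bundles with connection $\cP_h$ and $\cP_{h'}$ are isomorphic if and only if $h/h'$, viewed as a homomorphism $H^1(M;\ZZ)\to\SS^1$, is trivial on $H_\cO$.
\item A prequantum circle bundle is isomorphic to some $\cP_h$ if and only if its holonomy is given by \eqref{eq:enclosed} whenever $z_\ell=\partial V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\omega\ne0$, small disks in $\cO$ have all sufficiently small symplectic areas. So the holonomy group contains $\SS^1$. Its image in $H^1(M;\ZZ)$ is $H_\cO$ by Theorem \ref{th:circle}. It therefore equals $G_\cO$, and two points in a fiber of $\cP$ lie in the same component exactly when they differ by an element of $G_\cO$. This proves 1.

Paths in $\cO$ lift to $\cF_\cO$, constant phases can be undone within a fiber, and the classes of $\sim$ are connected by Proposition \ref{pr:same}. Hence $\cF_\cO$ and $\cP$ have the same components, which gives 2.

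Circle bundles with connection are determined by their holonomy, so 3 follows from \eqref{eq:hol}. The condition in 4 is necessary by \eqref{eq:hol}. If it holds, the ratio of the given holonomy to that of some $\cP_h$ is a homomorphism $\pi_1(\cO)\to\SS^1$ that factors through $H_\cO$. It extends to $H^1(M;\ZZ)$, because $\SS^1$ is divisible, and is then absorbed by a change of $h$.
\end{proof}

\section{Connectedness and Exactness}

It remains to study the two invariants $H_\cO$ and $d_\cO$. We begin with examples.

\begin{example}\label{ex:torus}
Let $M$ be the torus $\RR^m/\ZZ^m$ with $m\ge3$, and let $\cO$ contain a connected submanifold lying in a ball. The total space $E$ of a loop fibers over the circle with connected fiber. The classes $[dx_i]$ vanish on the fiber, so on $E$ they are multiples of a single class. Their products of degree $m-1\ge2$ vanish, and hence $H_\cO=0$. In particular, $\cF_\cO$ is disconnected for a small round circle in the 3-torus.
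\end{example}

\begin{example}
On $\SS^m\subset\CC^2\times\RR^{m-3}$, consider the spheres $\{b_1w_1+b_2w_2=0\}$ for $[b_1:b_2]\in\CC P^1$. A generic point lies on exactly one of them. By \eqref{eq:period}, $d_\cO=1$ for the unknotted sphere.
\end{example}

\subsection{An Obstruction from Twisted Cohomology}

In this subsection $\cO$ is null-homologous. For $t\in\CC^\times$, let $\CC_t$ be the rank-one local system on $\SS^1$ with monodromy $t$. For $\psi\in\cF_\cO$ with zero set $\gamma$ and phase $\phi=\psi/|\psi|$, put
\[
\beta_k(\psi,t)=\dim H^k(M\setminus\gamma;\phi^*\CC_t).
\]
Over a family in $\cF_\cO$ the complements form a locally trivial bundle, and $\phi^*\CC_t$ is defined on its total space. So these cohomology groups form a local system over the base. In particular, $\beta_k(\cdot,t)$ is constant on the components of $\cF_\cO$.

\begin{lemma}\label{lem:LB}
Suppose $H_\cO=0$. Consider a family over a closed connected surface $B$ with $\int_B\omega=d$. Then $E$ is the transverse zero set of a section $\Psi$ of the pullback to $B\times M$ of a Hermitian line bundle $L_B\to B$ of degree $d$.
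\end{lemma}

\begin{proof}
Decompose the class dual to $E$ in
\[
H^2(B\times M;\ZZ)=H^2(M)\oplus\big(H^1(B)\otimes H^1(M)\big)\oplus H^2(B).
\]
The first component is dual to $\gamma_b$. The second records, up to sign, the sweep classes of the loops in $B$. Both vanish. The third is the intersection number of $E$ with $B\times\{x\}$, which is the degree $d$ of $E\to M$.
\end{proof}

\begin{theorem}\label{th:monodromy}
If $\cO$ is null-homologous and $H_\cO=0$, then
\[
t^{\,d_\cO\,\beta_k(\psi,t)}=1\qquad\text{for all }\psi\in\cF_\cO,\ t\in\CC^\times,\ k\ge0 .
\]
In particular, $\omega$ is exact if $\beta_k(\psi,t)\ne0$ for some $t$ that is not a root of unity.
\end{theorem}

The proof is the familiar observation that a determinant is trivial on commutators, applied to the rotation of the phase.

\begin{proof}
Take a family through $\Pi\psi$ with period $d_\cO$, and let $P\to B$ be the unit circle bundle of $L_B$. A point $p\in P$ over $b$ defines $\psi_p=\Psi(b,\cdot)/p\in\cF_\cO$. By Lemma \ref{lem:compare}, after multiplying $\Psi$ by a nowhere vanishing function on $M$, we may assume that these lie in the component of $\psi$.

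We obtain a local system of rank $\beta_k(\psi,t)$ on $P$. Along a fiber of $P$, the function $\psi_p$ is multiplied by a constant phase that winds once. So the monodromy along the fiber is the scalar $t^{\pm1}$. The determinant of the monodromy is a homomorphism $H_1(P;\ZZ)\to\CC^\times$, and $d_\cO$ times the class of the fiber is zero in $H_1(P;\ZZ)$.
\end{proof}

For a knot in $\SS^3$, a non-exact MW form therefore forces all roots of the Alexander polynomial to be roots of unity.

\subsection{The Connectedness Conjecture}

\begin{theorem}\label{th:rigid}
If $m\ge3$, there are infinitely many null-homologous components $\cO$ with $H_\cO=0$ and $d_\cO=0$.
\end{theorem}

We place many parallel tubes around generators of $H_1(M;\mathbb Q)$. A nonzero sweep class would then change a twisted Betti number, which is impossible.

\begin{proof}
Choose disjoint embedded circles $C_1,\dots,C_r$, with $r\ge1$, that span $H_1(M;\mathbb Q)$. Take disjoint closed tubular neighborhoods $\SS^1\times D^{m-1}$ of them, and let $A$ be the complement of their interiors. Let $c$ be the number of simplices in a triangulation of $A$.

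On $\RR^{m-1}$, the function $|x|^2-1+\ii x_1$ vanishes transversely on a round $(m-3)$-sphere. Its real part is positive for $|x|>1$, so we can modify it to equal 1 for $|x|\ge3$ without creating zeros. Place $n$ scaled copies in disjoint balls in the interior of $D^{m-1}$, and extend by 1. Let $Z\subset D^{m-1}$ be the complement of the zero set of the resulting function.

The group $\pi_1(Z)$ is free, of rank $n$ if $m\ge4$ and of rank $2n$ if $m=3$. The pullback of $\CC_2$ by the phase is a nontrivial local system on $Z$. Its $H^0$ vanishes, and its $H^1$ has dimension $N=\operatorname{rank}\pi_1(Z)-1\ge n-1$. Choose $n$ so that $N>2c$.

Define $\psi$ to be this function on each $\SS^1\times D^{m-1}$, independent of the first factor, and to be 1 on $A$. Let $\cO$ be the component of its zero set $\gamma$. Then $M\setminus\gamma$ is the union of $A$ and $r$ pieces $Y_i=\SS^1\times Z$, glued along $\partial A$.

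Let $\tau\in C^\infty(M;\CC^\times)$ have class $a\in H^1(M;\ZZ)$, and use the local system defined by $\tau\psi$ and $t=2$. On the circle factor of $Y_i$ its monodromy is $2^{a(C_i)}$. By the K\"unneth formula, $H^1(Y_i)$ has dimension $N$ if $a(C_i)=0$ and vanishes otherwise. The Mayer--Vietoris sequence
\[
H^0(\partial A)\to H^1(M\setminus\gamma)\to H^1(A)\oplus\bigoplus_iH^1(Y_i)\to H^1(\partial A)
\]
now gives
\[
\big|\,\beta_1(\tau\psi,2)-N\cdot\#\{i\mid a(C_i)=0\}\,\big|\le c .
\]
For $a\ne0$ it follows that
\[
\beta_1(\tau\psi,2)\le(r-1)N+c<rN-c\le\beta_1(\psi,2).
\]
So $\tau\psi$ and $\psi$ lie in different components of $\cF_\cO$, and $H_\cO=0$ by Theorem \ref{th:sharp}. Moreover $\beta_1(\psi,2)>0$, and Theorem \ref{th:monodromy} gives $d_\cO=0$. Different values of $n$ give different components, since they change the number of components of $\gamma$.
\end{proof}

\begin{corollary}\label{cor:conj}
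The space $\cF_\cO$ is connected for every null-homologous $\cO$ if and only if $m=2$ or $H^1(M;\ZZ)=0$. In all other cases, $\cF_\cO$ has infinitely many components for infinitely many such $\cO$.
\end{corollary}

\begin{proof}
If $m=2$, move one point along a loop that avoids the other points. These motions sweep all of $H_1(M;\ZZ)$, so $H_\cO=H^1(M;\ZZ)$. The rest follows from Theorems \ref{th:sharp} and \ref{th:rigid}, since $H^1(M;\ZZ)$ is torsion-free.
\end{proof}

\subsection{Surfaces and Hyperbolic 3-Manifolds}

\begin{proposition}\label{pr:surface}
Let $m=2$, and let $\cO$ consist of configurations of $n$ points with signs $\epsilon_1,\dots,\epsilon_n$. Then $\omega$ is exact if and only if $M$ is a sphere and either $n\ge3$, or $n=2$ and $\epsilon_1=\epsilon_2$.
\end{proposition}

\begin{proof}
The ordered configuration space $M^n\setminus\bigcup\Delta_{ij}$ is a finite cover of $\cO$, so it suffices to decide exactness there. The form becomes $\sum\epsilon_i\mu_i$, where $\mu_i$ is pulled back from the $i$-th factor. By duality, the kernel of the restriction of $H^2(M^n;\RR)$ to this open set is spanned by the classes dual to the diagonals $\Delta_{ij}$.

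The class of $\Delta_{ij}$ is $[\mu_i]+[\mu_j]$ plus a term in the product of the first cohomologies of the $i$-th and $j$-th factors. In positive genus these terms are nonzero and linearly independent, so $\sum\epsilon_i[\mu_i]$ is not in the span. For the sphere, the span of the classes $[\mu_i]+[\mu_j]$ is zero if $n=1$, is the line through $[\mu_1]+[\mu_2]$ if $n=2$, and contains every $[\mu_i]$ if $n\ge3$.
\end{proof}

\begin{remark}
For two points of opposite sign on $\SS^2$, the family of antipodal pairs has period $\pm2$. The exact two-point example mentioned in \cite[Remark 2.5]{CI} should therefore be read with equal signs.
\end{remark}

\begin{proposition}\label{pr:hyp}
If $M$ is a closed hyperbolic 3-manifold, then $H_\cO=0$ and $d_\cO=0$ for every $\cO$.
\end{proposition}

\begin{proof}
The total space of a loop is a union of tori. As $M$ is aspherical and Abelian subgroups of $\pi_1(M)$ are cyclic, each torus maps to $M$ through a circle up to homotopy. Hence $H_\cO=0$.

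The total space of a family over a closed surface is a union of oriented circle bundles over surfaces. Suppose one of them maps to $M$ with nonzero degree. The image of its fundamental group has finite index, hence trivial center, so the fiber is null-homotopic in $M$. The map then factors through the base surface up to homotopy, and its degree is zero. This contradiction shows $d_\cO=0$.
\end{proof}

More generally, Kotschick and Neofytidis \cite{KN} show that a closed oriented 3-manifold receiving a map of nonzero degree from a circle bundle is finitely covered by a circle bundle over a surface or by a connected sum of copies of $\SS^1\times\SS^2$. On all other closed oriented 3-manifolds, \eqref{eq:period} shows that $\omega$ is exact on every component.

\subsection{Links in the 3-Sphere}

For coprime integers $p,q$, let $\rho_\theta(w_1,w_2)=(e^{\ii p\theta}w_1,e^{\ii q\theta}w_2)$ act on $\SS^3\subset\CC^2$. If an oriented link $\gamma$ is invariant, let $k$ be its linking number with the curve $\theta\mapsto\rho_\theta x$, $0\le\theta\le2\pi$. This number is the same for all $x\notin\gamma$.

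\begin{theorem}\label{th:links}
Let $M=\SS^3$. Then $\omega$ is not exact on $\cO$ if and only if $\cO$ contains a link that is invariant under one of these actions with $k\ne0$. In that case $d_\cO$ divides $2k$, and it divides $k$ if $p+q$ is even.
\end{theorem}

We use the following standard facts; see \cite[Chapter 1]{AFW} for the first two.
\begin{enumerate}
\item[(a)] The exterior $X$ of a non-split link is a solid torus, or it has a minimal decomposition along incompressible tori, unique up to isotopy, into Seifert fibered pieces and hyperbolic pieces of finite volume. The fibers of adjacent Seifert pieces are not isotopic on their common torus. If there is more than one piece, none is a solid torus or a thickened torus.
\item[(b)] The fundamental group of a hyperbolic piece has trivial center and, by Mostow--Prasad rigidity, a finite outer automorphism group.
\item[(c)] Every effective smooth circle action on $\SS^3$ is conjugate to a linear one \cite{Ray,Orl}. Every orientation-preserving diffeomorphism of $\SS^3$ is isotopic to the identity \cite{Cerf}.
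\end{enumerate}
We also need a lemma on free products. Recall that in a free product of nontrivial cyclic groups $\langle x_1\rangle*\dots*\langle x_n\rangle$ with $n\ge2$, the center is trivial and the centralizer of $x_1\cdots x_n$ is the infinite cyclic group it generates \cite[Section 4.1]{MKS}.

\begin{lemma}\label{lem:free}
Let $\langle x_1\rangle$ and $\langle x_2\rangle$ be nontrivial cyclic groups. An automorphism of $\langle x_1\rangle*\langle x_2\rangle$ that fixes $x_1x_2$ and preserves the conjugacy classes of $x_1$ and $x_2$ is conjugation by a unique power of $x_1x_2$.
\end{lemma}

\begin{proof}
After composing with an inner automorphism, we have $x_1\mapsto x_1$ and $x_2\mapsto wx_2w^{-1}$. We may assume that the reduced word $w$ is empty, or begins with a power of $x_2$ and ends with a power of $x_1$. In the second case, alternating products of nontrivial powers of $x_1$ and $wx_2w^{-1}$ are reduced words, and none equals $x_2$. This contradicts surjectivity. So the automorphism is inner, and the conjugating element centralizes $x_1x_2$.
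\end{proof}

\begin{proof}[Proof of Theorem \ref{th:links}]
Suppose $\gamma=\Pi\psi$ is invariant. The loop $\theta\mapsto\rho_{2\theta}$ bounds a disk $\{R_b\}_{b\in D}$ in $SO(4)$. The family $R_b\gamma$ is constant on $\partial D$, so it defines a sphere in $\cO$. By Theorem \ref{th:potential}, its period is the integral of $\Theta$ over the loop $\psi\circ\rho_{-2\theta}$. At every $x\notin\gamma$ the phase of this loop winds $-2k$ times, so the period is $-2k$. If $p+q$ is even, then $\rho_\theta$ itself is null-homotopic in $SO(4)$, and we obtain the period $-k$.

Conversely, suppose a family over a closed connected surface $B$ of positive genus has period $d\ne0$. We may replace $B$ by a finite cover at any time. Let $\cX\to B$ be the bundle of link exteriors, with fiber $X$. Put $\pi=\pi_1(X)$ and $\Gamma=\pi_1(\cX)$, so that
\[
1\to\pi\to\Gamma\to\pi_1(B)\to1
\]
is exact. Let $\lk\colon\pi\to\ZZ$ be the linking number with the link.

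\medskip\noindent\emph{Step 1: if a subgroup $K\subset\Gamma$ has image of finite index in $\pi_1(B)$, then $\lk(K\cap\pi)\ne0$.}

Let $\Psi$ be as in Lemma \ref{lem:LB}, and let $P$ be the unit circle bundle of $L_B$. The phase of $\Psi$ is a map $\cX\to P$ over $B$ that induces $\lk$ on the fibers. If $\lk$ vanished on $K\cap\pi$, the image of $K$ would split the central extension $\pi_1(P)\to\pi_1(B)$ over a subgroup of finite index $j$. This is impossible, since the Euler number over that subgroup is $jd\ne0$.

\medskip\noindent\emph{Step 2: the link is not split.}

Otherwise $\pi=\pi'*\pi''$, with $\lk$ nonzero on both factors. With coefficients twisted by $2^{\lk}$, both factors have vanishing $H^0$. The Mayer--Vietoris sequence then embeds $\CC$ in $H^1(\pi)$. Thus $\beta_1(\psi,2)\ne0$, and Theorem \ref{th:monodromy} gives $d_\cO=0$, a contradiction.

\medskip
If $X$ is a solid torus or a thickened torus, we go directly to Step 6. Otherwise, decompose $X$ as in (a). After passing to a finite cover of $B$, each monodromy is isotopic to a diffeomorphism preserving every piece and every boundary torus of a piece.

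The group $\pi_Y$ of a piece $Y$ is non-Abelian, while the groups of the tori are Abelian. So $\pi_Y$ fixes just one vertex of the Bass--Serre tree, and it is its own normalizer in $\pi$.

\medskip\noindent\emph{Step 3: no piece is hyperbolic.}

Suppose $Y$ is hyperbolic. The normalizer of $\pi_Y$ in $\Gamma$ maps onto $\pi_1(B)$. By (b), a subgroup of finite index in it acts on $\pi_Y$ by inner automorphisms. Hence the centralizer $K$ of $\pi_Y$ in $\Gamma$ has image of finite index in $\pi_1(B)$. But $K\cap\pi$ is the center of $\pi_Y$, which is trivial. This contradicts Step 1.

\medskip\noindent\emph{Step 4: a homomorphism attached to a Seifert piece.}

Let $Y$ be a piece and $T$ one of its boundary tori. Put the base point on $T$ and write $\Lambda=\pi_1(T)$. The base of $Y$ is orientable and planar, because $\SS^3$ contains no Klein bottle and no nonseparating torus. If $f_Y$ is the class of a regular fiber, then
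\[
Q=\pi_Y/\langle f_Y\rangle=\langle x_1\rangle*\dots*\langle x_n\rangle,\qquad n\ge2 .
\]
Here the $x_i$ encircle the cone points and the other boundary components, and $\Lambda$ is the preimage of the group generated by $x_0=x_1\cdots x_n$. The subgroup $\langle f_Y\rangle$ is the center of $\pi_Y$.

Let $\Gamma_T\subset\Gamma$ consist of the elements whose action on $\pi$ is induced by a diffeomorphism that fixes the base point and preserves every piece and each of its boundary tori. This group contains $\Lambda$, maps onto $\pi_1(B)$, and acts on $Q$. It sends $x_0$ to $x_0^{\pm1}$. It permutes the conjugacy classes of the elements $x_i^{\pm1}$ of infinite order, and also the finitely many conjugacy classes of torsion elements.

Hence the subgroup $\Gamma_{T,Y}$ that fixes $x_0$ and the conjugacy class of each $x_i$ has finite index in $\Gamma_T$. It contains $\Lambda$. An element of $\Gamma_{T,Y}\cap\pi$ lies in $\pi_Y$ and centralizes $x_0$ in $Q$, so $\Gamma_{T,Y}\cap\pi=\Lambda$.

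The group $\Gamma_{T,Y}$ preserves the normal closure of $x_3,\dots,x_n$, so it acts on $\langle x_1\rangle*\langle x_2\rangle$. By Lemma \ref{lem:free}, it acts by conjugation by powers of $x_1x_2$. The exponent is a homomorphism
\[
\kappa_Y\colon\Gamma_{T,Y}\to\ZZ
\]
whose restriction to $\Lambda$ is onto, with kernel $\langle f_Y\rangle$.

\medskip\noindent\emph{Step 5: $X$ is Seifert fibered and $\lk(f_X)\ne0$.}

Suppose a torus $T$ separates two pieces $Y$ and $Y'$. By (a), $f_Y$ and $f_{Y'}$ are independent in $\Lambda$. So the homomorphism
\[
(\kappa_Y,\kappa_{Y'})\colon\Gamma_{T,Y}\cap\Gamma_{T,Y'}\to\ZZ^2
\]
maps $\Lambda$ injectively onto a subgroup of finite index. Its kernel meets $\pi$ trivially and has image of finite index in $\pi_1(B)$. This contradicts Step 1.

Hence $X$ is a single Seifert piece. Take $T\subset\partial X$ and $K=\ker\kappa_X$. Then $K$ has image of finite index in $\pi_1(B)$, and $K\cap\pi=\langle f_X\rangle$. Step 1 gives $\lk(f_X)\ne0$.

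\medskip\noindent\emph{Step 6: the circle action.}

Since the base is orientable, the fibration of $X$ comes from an effective circle action, and its regular orbits have nonzero linking number with the link. If $X$ is a solid torus or a thickened torus, we obtain such an action as a suitable subgroup of its 2-torus action, using that $\lk$ equals 1 on a meridian.

The action is linear on each boundary torus in suitable coordinates. It therefore extends over the tubular neighborhood of the link and preserves the link. By (c), after a change of the sign of $q$ if necessary, an isotopy carries it to one of the actions $\rho_\theta$. The image of the link lies in $\cO$ and has $k\ne0$.
\end{proof}

\begin{corollary}
For a knot in $\SS^3$, the MW form is exact on its component if and only if the knot is neither a torus knot nor the unknot. For the $(p,q)$ torus knot with $p,q\ge2$, we have $d_\cO\in\{pq,2pq\}$, and $d_\cO=pq$ when $p$ and $q$ are both odd.
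\end{corollary}

\begin{proof}
An invariant knot is an orbit or a fixed circle, hence a torus knot or the unknot. The unknot is a Hopf fiber and has $k=\pm1$. The $(p,q)$ torus knot has $k=\pm pq$, which gives the upper bounds on $d_\cO$.

Its Alexander polynomial $(t^{pq}-1)(t-1)/\big((t^p-1)(t^q-1)\big)$ has a simple root at each primitive $pq$-th root of unity $\zeta$. Thus $\beta_1(\psi,\zeta)=1$, and Theorem \ref{th:monodromy} shows that $pq$ divides $d_\cO$.
\end{proof}

\end{document}
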